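# Positive product formulas for Sturm–Liouville operators without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa, Guerra and Yakubovich proved a positive product formula for the eigenfunctions of $u''+bu'$ under Zeuner's monotonicity assumption, allowing a degenerate left endpoint. We prove it under a strictly weaker assumption. In particular, their drifts may be perturbed by arbitrary measurable functions within explicit bounds, one of which is sharp. We also prove the formula for small periodic perturbations of monotone potentials, obtaining hypergroups and degenerate hypergroups with infinitely many spectral gaps. Both results follow from one criterion, which is also necessary in the regular $C^1$ case. For all these operators we decide when the compactness axiom holds.

## 1. Introduction

### Setting

Let $-\infty\le a<\infty$, $I=(a,\infty)$ and $X=[a,\infty)$. If $a=-\infty$, the point $a$ is adjoined so that each $[a,x]$ is compact. Let $b\in L^1_{\rm loc}(I)$ be real, $A=\exp\int b$, and
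$$Lu=u''+bu'=A^{-1}(Au')'.$$
We always assume that $a$ is a regular or entrance boundary:
$$S(x):=\int_a^x\frac1{A(y)}\int_a^yA(z)\,dz\,dy<\infty\qquad(x\in I).\tag{1}$$
This condition is preserved when $b$ is increased. The operators $r^{-1}(pu')'$ of [SGY1, Theorem 4.1] take this form after the Liouville change of variable [SGY1, Remark 2.4].

Let $w_\lambda$ solve $Lw=-\lambda w$, $w(a)=1$, $(Aw')(a)=0$. We study the following property.

**(P)** For all $x,y\in X$ there is a probability measure $\nu_{x,y}$ on $X$ such that, with absolute convergence,
$$w_\lambda(x)w_\lambda(y)=\int_Xw_\lambda\,d\nu_{x,y}\qquad(\lambda\in\mathbb C).$$

For a real function $\eta\in AC_{\rm loc}(I)$ put
$$\phi_\eta=b-\eta,\qquad \psi_\eta=\tfrac12\eta'-\tfrac14\eta^2+\tfrac12b\eta .$$
If $b\in AC_{\rm loc}(I)$, the Liouville potential is
$$q=\tfrac12b'+\tfrac14b^2=\tfrac12\phi_\eta'+\tfrac14\phi_\eta^2+\psi_\eta .$$

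### Previous results

For finite $a$, sufficient conditions for (P) were given by Levitan [L], Chébli [C] and Zeuner [Z]. Sousa, Guerra and Yakubovich [SGY1, Theorem 4.1] removed Zeuner's restrictions at the endpoint and allowed $a=-\infty$. They proved (P) under the following assumption.

**(MP)** $b\in AC_{\rm loc}(I)$, and for some $0\le\eta\in C^1(I)$ the functions $\phi_\eta,\psi_\eta$ are nonincreasing and $\phi_\eta(\infty)=0$.

To my knowledge this is the most general condition known; see also [SGY2, SGY3]. Under (MP), the convolution $\delta_x*\delta_y=\nu_{x,y}$ defines a hypergroup if $a$ is finite and $\eta\in C^1[a,\infty)$. It has full support if $a=-\infty$ [SGY1, Theorem 5.8, Corollary 5.16].

Condition (MP) is restrictive in two ways. It gives $q\le\frac14\phi_\eta^2+\psi_\eta$, so $q$ is bounded above near $+\infty$. It also forces the spectrum to be a half-line [SGY1, Proposition 3.6].

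### New results

**Theorem 1.** *Suppose there are $\eta,\theta\in AC_{\rm loc}(I)$ with $\eta\ge0$, and nonincreasing $\Phi,\Psi:I\to\mathbb R$, such that almost everywhere*
$$|\phi_\theta|\le\Phi\le\phi_\eta,\qquad \psi_\theta\le\Psi\le\psi_\eta .$$
*Then (P) holds.*

The case $\theta=\eta$ contains (MP). Allowing $\theta\neq\eta$ has the following consequence.

**Corollary 2.** *Let $b_0$ satisfy (1) and (MP) with the function $\eta$, and put $\phi=b_0-\eta$. Then (P) holds for $b=b_0+\varepsilon$ whenever $\varepsilon$ is measurable and, almost everywhere,*
$$0\le\varepsilon\le2\phi,\qquad(\phi+\tfrac12\eta)\,\varepsilon\le-\phi'.$$
*This becomes false if $2\phi$ is replaced by $\kappa\phi$ with any $\kappa>2$.*

For example, take $b_0=\beta/x$ with $\beta>0$, and $\eta=0$. Then (P) holds on $[0,\infty)$ for **every measurable** drift with
$$\beta\le x\,b(x)\le\min(3\beta,\beta+1).$$
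The corollary is also new for analytic coefficients. It covers
$$b=\frac{1+\sin^2(x^3)}{x}\ \text{ on }(0,\infty),\qquad b=e^{-x}+\frac{\sin^2(e^{2x})}{1+e^x}\ \text{ on }\mathbb R .$$
In both cases $q$ is unbounded above near $+\infty$, so (MP) fails for every $\eta$.

**Theorem 3.** *Let $b\in AC_{\rm loc}(I)$ with $\limsup_{c\downarrow a}b(c)=+\infty$. Suppose $q=\Psi+V$ almost everywhere, where $\Psi$ is nonincreasing, $V$ is continuous and $T$-periodic, and*
$$\int_0^T\!\!\int_0^T|V(x)-V(y)|\,dx\,dy<1.$$
*Then (P) holds. Both for $a=0$ and for $a=-\infty$, this class contains operators whose spectrum has infinitely many gaps.*

We deduce both theorems from one criterion. For $a<c<y\le x$ consider the triangle
$$\Delta=\Delta_c(x,y)=\{(\xi,\zeta):\zeta\ge c,\ |\xi-x|\le y-\zeta\}.$$
We also allow $c=a$ if $a$ is finite and $b$ is integrable near $a$. The apex is $P=(x,y)$ and the base is denoted $\Gamma_0$. The sides $\Gamma_\pm$ are given by $\xi=x\pm(y-\zeta)$; they are oriented upwards and have lower ends $Q_\pm$. Note that $\zeta\le\xi$ on $\Delta$. Put $F(\xi,\zeta)=\sqrt{A(\xi)A(\zeta)}$.

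A *certificate* for $\Delta$ is a function $H\in C^1(\Delta)$, with weak derivatives $H_{\xi\xi},H_{\zeta\zeta}\in L^1(\Delta)$, such that:

- **(C1)** $H(P)>0$, and $FH$ is nonnegative and nondecreasing along $\Gamma_\pm$;
- **(C2)** $H_\zeta\le0$ on $\Gamma_0$;
- **(C3)** $(L_\xi-L_\zeta)H\ge0$ almost everywhere in $\Delta$.

**Theorem 4.**

(a) *Suppose that for some sequence $c_n\to a$, every triangle $\Delta_{c_n}(x,y)$ has a certificate. Then (P) holds.*

(b) *Let $a=0$ and $b\in C^1[0,\infty)$. Then (P) holds if and only if every $\Delta_0(x,y)$ has a certificate. In that case, for $0<y\le x$,*
$$b(x+y)\le b(0)+b(x)+b(y)+\tfrac12\int_0^y\big(b(t)^2-b(x+t)^2\big)\,dt.\tag{2}$$

The structural results of [SGY1] extend as well. Write $\Sigma(x,y)=\operatorname{supp}\nu_{x,y}$.

**Theorem 5.**

(a) *Assume only (P). Then $\nu_{x,y}$ is unique and weakly continuous in $(x,y)$. The convolution $\mu*\mu'=\iint\nu_{x,y}\,\mu(dx)\mu'(dy)$ makes the finite complex measures on $X$ a commutative Banach algebra with unit $\delta_a$.*

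(b) *Let $a=0$ and assume the hypothesis of Theorem 1, 3 or 4(a). Then $(X,*)$ is a hypergroup in the sense of Jewett [J]. Moreover $\Sigma(x,y)\subset[|x-y|,x+y]$, and in the Hausdorff metric*
$$d_H\big(\Sigma(x,y),\Sigma(x',y')\big)\le|x-x'|+|y-y'|.$$

(c) *Let $a=-\infty$ and assume the hypothesis of Theorem 1 or 3. Then $\Sigma(x,y)=X$ for all $x,y\in I$.*

Thus the operators of Theorems 1 and 3 give a hypergroup exactly when $a$ is finite. Even under (MP), this removes the hypothesis $\eta\in C^1[a,\infty)$ from [SGY1, Theorem 5.8]. We claim necessity only in the setting of Theorem 4(b), and optimality only for the factor $2$ in Corollary 2.

**Sources of the method.** The Green identity below underlies Riemann's method and Weinberger's maximum principle [W], as used in [L, C, Z, CMS]. Truncation at $c>a$ is taken from [SGY1]. Szwarc [Sz] gave a necessary and sufficient condition for the discrete analogue of (P). The main new ingredients are different multipliers in the two variables, the double periodicity of the Riemann function, and the arguments for Theorem 5(a),(b).

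## 2. Proof of Theorem 4(a)

For $c\in X$ let $K_cf(x)=\int_c^xA(y)^{-1}\int_c^yAf\,dz\,dy$, and put
$$w^c_\lambda=\sum_{j\ge0}(-\lambda)^jK_c^j1 .$$
By induction, $0\le K_c^j1\le S^j/j!$, and $K_c^j1\uparrow K_a^j1$ as $c\downarrow a$. So $w_\lambda^c$ is entire in $\lambda$ and solves $Lw=-\lambda w$, $w(c)=1$, $(Aw')(c)=0$. Also $w_\lambda^a=w_\lambda$, and
$$|w_\lambda^c|\le w_{-|\lambda|},\qquad \lim_{c\downarrow a}w^c_\lambda=w_\lambda,\qquad w_{-\sigma}\ge1+\sigma S\quad(\sigma\ge0).$$

**Step 1: a mean value identity.** Fix $c=c_n$. Let $\mathcal U_c$ be the real span of the functions $w_\lambda(\xi)w^c_\lambda(\zeta)$, $\lambda\in\mathbb R$. It contains the constants. Each $U\in\mathcal U_c$ satisfies $L_\xi U=L_\zeta U$ and $U_\zeta(\cdot,c)=0$.

Let $H$ have the regularity required of a certificate. The continuous vector field
$$F^2\,(UH_\xi-HU_\xi,\ HU_\zeta-UH_\zeta)$$
has integrable divergence $F^2U(L_\xi-L_\zeta)H$. Its outward flux through $\Gamma_0$ is $\int F^2UH_\zeta\,d\xi$. Its outward flux through $\Gamma_\pm$ is the integral of
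$$F^2(H\,dU-U\,dH)=d(F^2HU)-2FU\,d(FH).$$
The divergence theorem gives
$$\begin{aligned}2(F^2HU)(P)={}&\sum_\pm(F^2HU)(Q_\pm)-\int_{\Gamma_0}F^2UH_\zeta\,d\xi\\&+2\sum_\pm\int_{\Gamma_\pm}FU\,d(FH)+\iint_\Delta F^2U\,(L_\xi-L_\zeta)H .\end{aligned}\tag{3}$$
If $H$ is a certificate, (3) says that $U(P)=\int U\,d\mu_P$ for a positive measure $\mu_P$ on $\Delta\setminus\{P\}$. Taking $U=1$ shows that $\mu_P$ has mass one.

**Step 2: the truncated product formula.** Let $U\in\mathcal U_c$. Among the points where $U$ attains its maximum on $\Delta$, choose $P_0$ with least $\zeta$. If $P_0\notin\Gamma_0$, then $\Delta_c(P_0)\subset\Delta$ and $U<U(P_0)$ on $\Delta_c(P_0)\setminus\{P_0\}$. This contradicts Step 1 at $P_0$. Hence
$$U(P)\le\max_{\Gamma_0}U.$$
So $U|_{\Gamma_0}\mapsto U(P)$ is a well-defined linear functional, dominated by the maximum. The Hahn–Banach and Riesz theorems give a probability measure $\nu^c_{x,y}$ on $[x-y+c,x+y-c]$ with
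$$w_\lambda(x)w^c_\lambda(y)=\int w_\lambda\,d\nu^c_{x,y}.\tag{4}$$
This holds for real $\lambda$, and hence by analyticity for all $\lambda\in\mathbb C$.

**Step 3: the limit.** Let $0\le\sigma<\sigma'$, $r=w_{-\sigma'}/w_{-\sigma}$ and $r^c=w^c_{-\sigma'}/w^c_{-\sigma}$. The function $Aw_{-\sigma}^2r'$ vanishes at $a$ and has derivative $(\sigma'-\sigma)Aw_{-\sigma}w_{-\sigma'}>0$. So $r$ is strictly increasing, and likewise $r^c(y)>1$ for $y>c$. From (4),
$$r(x)\,r^c(y)\le r(x+y-c)\qquad(x\ge y).$$
Letting $x\to\infty$ shows that $r(\infty)=\infty$. Thus, for $\sigma>|\lambda|$, we have $w_{-\sigma}\to\infty$ and $w_\lambda=o(w_{-\sigma})$ at $+\infty$.

By (4), $\int w_{-\sigma}\,d\nu^{c_n}_{x,y}\le w_{-\sigma}(x)w_{-\sigma}(y)$. So the measures $\nu^{c_n}_{x,y}$ are tight on $X$, and each $w_\lambda$ is uniformly integrable with respect to them. Every weak limit point therefore satisfies the formula in (P). This treats $a<y\le x$. For the remaining pairs put $\nu_{x,a}=\delta_x$ and $\nu_{y,x}=\nu_{x,y}$. ∎

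## 3. Proofs of Theorem 1 and Corollary 2

**Theorem 1.** Put $k_\eta=\exp(-\frac12\int\eta)$, and define $k_\theta$ in the same way. Then
$$Lk_\eta=-\psi_\eta k_\eta,\qquad\big(\log(\sqrt A\,k_\eta)\big)'=\tfrac12\phi_\eta .$$
Take $H=k_\theta(\xi)k_\eta(\zeta)>0$. Since $\zeta\le\xi$, almost everywhere along $\Gamma_\pm$ we have
$$2\frac{d}{d\zeta}\log(FH)=\phi_\eta(\zeta)\mp\phi_\theta(\xi)\ge\Phi(\zeta)-\Phi(\xi)\ge0.\tag{5}$$
Also $H_\zeta=-\frac12\eta(\zeta) H\le0$, and almost everywhere
$$H^{-1}(L_\xi-L_\zeta)H=\psi_\eta(\zeta)-\psi_\theta(\xi)\ge\Psi(\zeta)-\Psi(\xi)\ge0.\tag{6}$$
So $H$ is a certificate for every triangle with $c>a$, and Theorem 4(a) applies. ∎

**Corollary 2.** Let $\psi=\frac12\eta'-\frac14\eta^2+\frac12b_0\eta$ and $\theta=\eta+2\phi$. For the drift $b=b_0+\varepsilon$, direct computation gives
$$\phi_\eta=\phi+\varepsilon,\qquad\phi_\theta=\varepsilon-\phi,$$
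$$\psi_\eta=\psi+\tfrac12\eta\varepsilon,\qquad\psi_\theta=\psi+\phi'+(\phi+\tfrac12\eta)\varepsilon .$$
Theorem 1 applies with $\Phi=\phi$ and $\Psi=\psi$. Sharpness is proved in Section 6. ∎

## 4. Proof of Theorem 3

Let $V\in C(\mathbb R)$ be real and fix $P=(x,y)$. Use the coordinates $(s,t)$ defined by $\xi=x-s+t$, $\zeta=y-s-t$, and put $W=V(\zeta)-V(\xi)$. The *Riemann function* $R$ is the solution on $\mathbb R^2$, obtained by Picard iteration, of
$$R(s,t)=1+\int_0^s\!\!\int_0^tWR .\tag{7}$$
Clearly $R\in C^1$. In the two terms of $R_s=\int_0^tWR\,dt'$, take $\zeta$ and $\xi$ respectively as the integration variable. This shows that $R_s\in C^1$, and likewise $R_t\in C^1$. So $R\in C^2$, and
$$R_{\zeta\zeta}-R_{\xi\xi}=R_{st}=WR,\qquad R=1\ \text{ where }st=0.$$

**Lemma 6.** *If $V$ is $T$-periodic, then $R(s+T,t)=R(s,t)=R(s,t+T)$ for $s,t\ge0$.*

*Proof.* Let $e$ be any solution of Hill's equation $e''=(V-\lambda)e$. Working in the coordinates $(\xi,\zeta)$, put $\xi_\pm=x\pm(y-\zeta)$ and
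$$g(\zeta)=\int_{\xi_-}^{\xi_+}R\,e(\xi)\,d\xi=\int_{\mathbb R}E\,e(\xi)\,d\xi .$$
Here $E=R$ on $\{s,t>0\}$, $E=-R$ on $\{s,t<0\}$, and $E=0$ elsewhere.

We have $g'=-e(\xi_+)-e(\xi_-)+\int_{\xi_-}^{\xi_+} R_\zeta e\,d\xi$. Differentiate again, substitute $R_{\zeta\zeta}=R_{\xi\xi}+WR$, and integrate by parts twice. This gives
$$g''=(V-\lambda)g+\big[(R_\xi-R_\zeta)e\big]_{\xi=\xi_+}-\big[(R_\xi+R_\zeta)e\big]_{\xi=\xi_-}.$$
The last two terms vanish because $R$ is constant on the two characteristics through $P$. So $g$ solves the same Hill equation as $e$.

Let $D$ be the trace of the monodromy matrix of that equation. By the Cayley–Hamilton theorem, every solution satisfies $u(\cdot+T)+u(\cdot-T)=Du$. Applying this to $g$ and to $e$ shows that, for each $\zeta$, the function
$$\xi\mapsto E(\xi,\zeta+T)+E(\xi,\zeta-T)-E(\xi+T,\zeta)-E(\xi-T,\zeta)$$
is orthogonal to $e$. This function has compact support and does not depend on $e$ or $\lambda$. The Dirichlet eigenfunctions on a large interval are complete, so it vanishes almost everywhere.

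In the coordinates $(s,t)$ this reads
$$E(s,t)-E(s-T,t)=E(s,t-T)-E(s-T,t-T)\quad\text{a.e.}$$
So the left side is $T$-periodic in $t$. For $s>T$ it vanishes when $t<0$, and hence for almost all $t$. By continuity, $R$ is periodic in $s$ on the quadrant. The argument for $t$ is the same. ∎

**The certificate.** Let $V$ be as in Theorem 3, and let $2\omega<1$ be the double integral there. The map $(s,t)\mapsto(\xi,\zeta)$ induces a surjective affine map of the torus $\mathbb R^2/T\mathbb Z^2$, so it preserves Haar measure. Hence the positive and negative parts of $W$ each have integral $\omega$ over the square $0\le s,t\le T$.

Let $M_\pm$ be the maxima of the positive and negative parts of $R$ on this square. By (7),
$$|R-1|\le\omega(M_++M_-)$$
there. If $M_->0$, this gives $M_++M_-\le2\omega(M_++M_-)$, which is impossible. So $M_-=0$, $M_+\le2$ and $R\ge1-2\omega$ on the square. Differentiating (7) gives $|R_s|,|R_t|\le4T\|V\|_\infty$ there. By Lemma 6, for every apex $P$,
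$$R\ge1-2\omega>0,\qquad|R_\zeta|\le4T\|V\|_\infty\qquad(s,t\ge0).$$

Take $H=R/F$. Then $FH=1$ on $\Gamma_\pm$, which gives (C1). Since $\sqrt A\,L(u/\sqrt A)=u''-qu$,
$$F(L_\xi-L_\zeta)H=\big(\Psi(\zeta)-\Psi(\xi)\big)R,\qquad FH_\zeta=R_\zeta-\tfrac12b(\zeta)R.\tag{8}$$
So (C3) holds, and (C2) holds whenever $b(c)\ge8T\|V\|_\infty/(1-2\omega)$. Such $c$ accumulate at $a$. Theorem 4(a) gives (P).

**Examples with gaps.** Let $V=\delta\cos2x$ with $0<\delta<1/8$. Then $T=\pi$ and the double integral equals $8\delta<1$. Take $A=f^2$, so that $q=f''/f$, with $f$ chosen as follows.

- For $a=0$, let $f''=(1+V)f$, $f(0)=0$, $f'(0)=1$. Then $f>0$ on $I$, and $A\sim x^2$, $b\sim2/x$ at $0$.
- For $a=-\infty$, let $f$ be a positive increasing solution of $f''=(1+e^{-2x}+V)f$ that decays at $-\infty$. Then $f'(x)^2=\int_{-\infty}^x2qff'\ge e^{-2x}f(x)^2$. So $b\ge2e^{-x}$ and $S'\le e^x/2$.

In both cases (1) and the hypotheses of Theorem 3 hold. Multiplication by $f$ turns $-L$ into $-d^2/dx^2+q$. By the decomposition principle and Weyl's theorem, its essential spectrum is the spectrum of the Mathieu operator $-d^2/dx^2+1+V$ on $\mathbb R$. All gaps of that operator are open [RS, §XIII.16]. ∎

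## 5. Proof of Theorem 5(a)

Let $\mathcal L\ge0$ be the self-adjoint operator in $L^2(A\,dx)$ associated with the Dirichlet form $\int|u'|^2A$ on its maximal domain. It acts as $-L$, with $(Au')(a)=0$. Its domain $D(\mathcal L)$, with the graph norm, embeds continuously in $C^1(I)$. We use four standard facts.

**(F1)** There is a locally finite measure $\rho$ on $[0,\infty)$ such that $\hat h(\lambda)=\int hw_\lambda A\,dx$ extends to a unitary map onto $L^2(\rho)$, taking $\mathcal L$ to multiplication by $\lambda$. For $h\in D(\mathcal L)$, the expansions $h=\int\hat hw_\lambda\,d\rho$ and $h'=\int\hat hw_\lambda'\,d\rho$ converge absolutely and locally uniformly on $I$. See [ET, §§9–10], and compare [SGY1, §2].

**(F2)** $\|e^{-t\mathcal L}h\|_\infty\le\|h\|_\infty$ [D, §1.3].

**(F3)** Let $u_\lambda$ solve $Lu=-\lambda u$ with Cauchy data at $x_0\in I$ independent of $\lambda$. For fixed $x\in I$, it is entire in $\lambda$ and $|u_{\tau^2}(x)|\le Ce^{|x-x_0||\operatorname{Im}\tau|}$. This is Gronwall's inequality applied to $u'\pm i\tau u$.

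**(F4)** If $m$ is entire and $|m(\tau^2)|\le Ce^{r|\operatorname{Im}\tau|}$, then $m(\mathcal L)$ enlarges supports by at most $r$. This follows from the Paley–Wiener theorem and the unit propagation speed of $\cos(t\sqrt{\mathcal L})$; see [Si].

Let $\mathcal D$ consist of the real $h\in C_c(X)\cap C^1(I)$ that are constant near $a$ and have $Ah'\in C^1(I)$. Then $\mathcal D\subset D(\mathcal L)$, and $\mathcal Lh$ is bounded for $h\in\mathcal D$. Using smooth functions of the scale $\int dx/A$, one sees that $\mathcal D$ contains cutoff functions and is uniformly dense in the real space $C_c(X)$.

Assume (P) for the rest of this section.

**Lemma 7.** *$|w_\lambda|\le1$ on $X$ for every $\lambda\in\operatorname{supp}\rho$.*

*Proof.* Fix $y\in X$ and $N,\sigma>0$. Put
$$g_n(x)=\int_{[0,N]}w_\lambda(y)^nw_\lambda(x)\,d\rho .$$
The function $g_0$ is continuous on $X$ and lies in $D(\mathcal L)$. For fixed $x_0\in I$ and $x>x_0$, Cauchy–Schwarz gives
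$$|g_0(x)-g_0(x_0)|^2\le C\int_{x_0}^xA^{-1}\le C'S(x).$$
Hence $|g_0|\le C''w_{-\sigma}$ on $X$.

By (P) and Fubini's theorem, $g_{n+1}(x)=\int g_n\,d\nu_{x,y}$. By induction, $|g_n|\le C''w_{-\sigma}(y)^nw_{-\sigma}$. At $x=a$ this gives
$$\int_{[0,N]}w_\lambda(y)^{2n}\,d\rho\le C''w_{-\sigma}(y)^{2n}.$$
Take $2n$-th roots and let $n\to\infty$. Then let $\sigma\to0$ and $N\to\infty$, and use continuity in $\lambda$. ∎

The expansion in (F1) is only known to converge away from $a$. The next lemma gives an approximation valid up to $a$.

**Lemma 8.** *There are functions $B_z(\lambda)$, $z\in I$, with $|B_z|\le1$ and $B_z\to1$ pointwise as $z\downarrow a$, with the following property. For each $h\in\mathcal D$ we have $B_z\hat h\in L^1(\rho)$, and*
$$h_z:=\int B_z\hat h\,w_\lambda\,d\rho\longrightarrow h\quad\text{uniformly on }X.$$

*Proof.* Let $a<c<z$. By (F3), $\lambda\mapsto w^c_\lambda(z)$ has order at most $1/2$. Its zeros $\lambda_j$ are Neumann–Dirichlet eigenvalues on $[c,z]$, so they are positive. Hadamard's theorem gives $w^c_\lambda(z)=\prod_j(1-\lambda/\lambda_j)$.

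For $\operatorname{Re}\lambda\ge-1$ we have $|\lambda_j+2+\lambda|\ge\max(\lambda_j,|\lambda_j-\lambda|)$. Multiplying over $j$ and letting $c\downarrow a$ gives
$$|w_{-\lambda-2}(z)|\ge\max\big(1,|w_\lambda(z)|\big).$$
So $B_z(\lambda)=w_\lambda(z)/w_{-\lambda-2}(z)$ is holomorphic on this half-plane and satisfies $|B_z|\le\min(1,|w_\lambda(z)|)$. It tends to $1$ as $z\downarrow a$. By (F1), $B_z\hat h\in L^1(\rho)$. By Lemma 7, $h_z=B_z(\mathcal L)h$ is bounded and continuous on $X$.

By dominated convergence on the boundary line, $(B_z-1)/(\lambda+2)\to0$ in the Hardy space $H^2(\operatorname{Re}\lambda>-1)$. By the Paley–Wiener theorem, this function equals $\int_0^\infty e^{-(\lambda+1)t}\gamma_z(t)\,dt$ with $\|\gamma_z\|_2\to0$. Therefore
$$h_z-h=\int_0^\infty e^{-t}\gamma_z(t)\,e^{-t\mathcal L}(\mathcal L+2)h\,dt .$$
By (F2), $\|h_z-h\|_\infty\le\|\gamma_z\|_2\|(\mathcal L+2)h\|_\infty\to0$. ∎

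**Proof of Theorem 5(a).** For a finite complex measure $\mu$ and $\lambda\in\operatorname{supp}\rho$, put $\hat\mu(\lambda)=\int w_\lambda\,d\mu$. If $\hat\mu=0$, then $\int h_z\,d\mu=0$ by Fubini's theorem. By Lemma 8, $\mu$ annihilates $\mathcal D$, so $\mu=0$. Thus $\mu\mapsto\hat\mu$ is injective, and in particular $\nu_{x,y}$ is unique.

For $h\in\mathcal D$, (P) gives
$$\int h_z\,d\nu_{x,y}=\int B_z\hat h\,w_\lambda(x)w_\lambda(y)\,d\rho .\tag{9}$$
The right side is continuous on $X^2$. Hence so is the uniform limit $\int h\,d\nu_{x,y}$. As all $\nu_{x,y}$ have mass one, they depend weakly continuously on $(x,y)$.

So $*$ is well defined, and $\|\mu*\mu'\|\le\|\mu\|\|\mu'\|$. The algebraic identities follow from $\widehat{\mu*\mu'}=\hat\mu\,\hat\mu'$ and injectivity. ∎

Let $\mathcal T_y$ be the contraction of $L^2(A\,dx)$ with spectral multiplier $w_\lambda(y)$. It is also bounded on $D(\mathcal L)$. Letting $z\downarrow a$ in (9) gives
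$$\int h\,d\nu_{x,y}=\int\hat h\,w_\lambda(x)w_\lambda(y)\,d\rho=\mathcal T_yh(x)\qquad(h\in\mathcal D,\ x\in I,\ y\in X).\tag{10}$$
By density, $\mathcal T_y$ preserves positivity.

## 6. Necessity and sharpness

**Proof of Theorem 4(b).** Sufficiency is part (a) with $c_n=0$. Conversely, assume (P). Extend $q$ continuously to $\mathbb R$, let $R$ be the Riemann function for $V=q$, and put $H=R/F$ on $\Delta_0(x,y)$.

Then $FH=1$ on $\Gamma_\pm$, and $(L_\xi-L_\zeta)H=0$ by (8) with $\Psi=0$. So (C1) and (C3) hold. Moreover, (3) expresses $w_\lambda(x)w_\lambda(y)$ as the integral of $w_\lambda$ against a signed measure on $[x-y,x+y]$. This measure consists of two atoms and the continuous density $-F^2H_\zeta/(2F(P))$. By injectivity of $\mu\mapsto\hat\mu$, it equals $\nu_{x,y}\ge0$. So (C2) holds.

At $Q_+$, where $(s,t)=(0,y)$, equation (7) gives
$$R=1,\qquad R_t=0,\qquad R_s=\int_0^yq-\int_x^{x+y}q .$$
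Since $R_\zeta=-\frac12(R_s+R_t)$, condition (C2) and (8) give $R_s+b(0)\ge0$. Substituting $q=\frac12b'+\frac14b^2$ gives (2). ∎

**Sharpness in Corollary 2.** Let $\kappa>2$, $a=0$, $\eta=0$ and $b_0=\phi=1/(\kappa(1+x))$. Then $-\phi'=\kappa\phi^2$. Choose a smooth function $0\le\chi\le1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\varepsilon=\kappa\phi\,\chi(x/\delta)$. Then $0\le\varepsilon\le\kappa\phi$ and $\phi\varepsilon\le-\phi'$.

Take $x=y=\delta$ in (2) and let $\delta\to0$. The left side tends to $(1+\kappa)/\kappa$, and the right side tends to $3/\kappa$. So (2), and with it (P), fails for small $\delta$. ∎

## 7. Supports

### Proof of Theorem 5(b)

In each case the hypothesis of Theorem 4(a) holds. The construction in Section 2 gives $\Sigma(x,y)\subset[|x-y|,x+y]$.

**The Lipschitz bound.** By symmetry it suffices to prove $d_H(\Sigma(x_0,y),\Sigma(x,y))\le r$, where $r=|x-x_0|$. If $x_0$ or $x$ is $0$, this follows from the inclusion above. So let $x_0,x>0$, and let $z\in X$ have distance $d>r$ from $\Sigma(x_0,y)$. We must show that $z\notin\Sigma(x,y)$. Put $J=\{\xi\in X:|\xi-z|<d\}$.

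We claim that
$$\mathcal T_yg(x_0)=(\mathcal T_yg)'(x_0)=0\tag{11}$$
for every $g\in D(\mathcal L)$ that vanishes outside a compact subset of $J$.

Choose $0\le\chi\in\mathcal D$, supported in $J$, with $\chi g=g$. By (10), the nonnegative $C^1$ function $\mathcal T_y\chi$ vanishes at $x_0$. Hence so does its derivative.

Approximate $(\mathcal L+1)g$ in $L^2$ by bounded functions and apply $(\mathcal L+1)^{-1}$. By (F2), this gives bounded $g_n\to g$ in $D(\mathcal L)$. By positivity,
$$|\mathcal T_y(\chi g_n)|\le\|g_n\|_\infty\,\mathcal T_y\chi,$$
so (11) holds for $\chi g_n$. Since $\chi g_n\to g$ in $D(\mathcal L)$, it holds for $g$.

Now write $w_\lambda(x)=m_0(\lambda)w_\lambda(x_0)+m_1(\lambda)w_\lambda'(x_0)$, using the fundamental solutions at $x_0$. Let $h\in\mathcal D$ be supported in $\{|\xi-z|<d-r\}$. By (F3) and (F4), the functions $m_j(\mathcal L)h\in D(\mathcal L)$ vanish outside a compact subset of $J$. By (10), (F1) and (11),
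$$\int h\,d\nu_{x,y}=\big(\mathcal T_ym_0(\mathcal L)h\big)(x_0)+\big(\mathcal T_ym_1(\mathcal L)h\big)'(x_0)=0.$$
So $z\notin\Sigma(x,y)$.

**The remaining axiom.** The supports are compact and depend continuously on $(x,y)$. Take the identity as involution. In view of part (a), it remains to show that $0\in\Sigma(x,y)$ if and only if $x=y$. The inclusion above gives "only if", and the case $x=y=0$ is trivial.

Suppose $0\notin\Sigma(x,x)$ for some $x>0$. By the Lipschitz bound, $\Sigma(x',y')$ misses a fixed interval $[0,\delta)$ for all $x',y'$ near $x$. Take $0\ne g\in\mathcal D$ supported near $x$. Take $0\le h\in\mathcal D$ supported in $[0,\delta)$, with $\int hA=1$. Integrating (10) against $g(x')g(y')A(x')A(y')$ gives
$$\int\hat g^2\,\hat h\,d\rho=0.$$
As the support of $h$ shrinks to $\{0\}$, we have $\hat h\to1$, while $|\hat h|\le1$ on $\operatorname{supp}\rho$. Hence $\int\hat g^2d\rho=0$, a contradiction. ∎

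### Proof of Theorem 5(c)

Let $0\le h\in\mathcal D$ be positive on a compact interval $J\subset\mathbb R$ of positive length. Put $U(\xi,\zeta)=\int h\,d\nu_{\xi,\zeta}$. It suffices to show that $U(P)>0$ for every $P=(x,y)\in\mathbb R^2$ with $y\le x$.

The function $U$ is continuous on $X^2$, and $U(\cdot,a)=h$. So for large $N$ we have $U>0$ on the strip $Z=J\times(-\infty,-N]$. For large $N$ this strip also lies in the cone $|\xi-x|\le y-\zeta$ below $P$.

**An inequality on the cone.** For $c=c_n$, put $U^c(\xi,\zeta)=\int h\,d\nu^c_{\xi,\zeta}$, where $\nu^c_{\xi,c}=\delta_\xi$. By (F1), on compact subsets of $I$ the function $h$ is a uniform limit of linear combinations of the $w_\lambda$. By (4), $U^c$ is then a uniform limit on $\Delta_c(P)$ of elements of $\mathcal U_c$. So $U^c$ satisfies (3). By Step 3 of Section 2 and uniqueness, $U^{c_n}\to U$ pointwise.

The certificates of Sections 3 and 4 do not depend on $c$. Drop the nonnegative base terms in (3) and apply Fatou's lemma:
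$$2(F^2HU)(P)\ge2\sum_\pm\int_{\Gamma_\pm}FU\,d(FH)+\iint F^2U\,(L_\xi-L_\zeta)H.\tag{12}$$
The integrals now extend over the infinite cone below $P$ and its sides.

**A consequence of the entrance condition.** Let $\eta\in AC_{\rm loc}(\mathbb R)$ and $M>0$. We claim:

(∗) Every interval of length $|J|$ that lies far enough to the left contains a set of positive measure on which $|\phi_\eta|>M$ or $\psi_\eta>M$.

To see this, fix a large real $\lambda$. Near $-\infty$ we have $w_\lambda>0$, and $v=w_\lambda/k_\eta$ solves
$$v''+\phi_\eta v'+(\lambda-\psi_\eta)v=0.$$
On an interval there where $|\phi_\eta|\le M$ and $\psi_\eta\le M$ almost everywhere, the function $p=-v'/v$ satisfies
$$p'=p^2-\phi_\eta p+\lambda-\psi_\eta\ge\tfrac12p^2+\lambda-M-\tfrac12M^2.$$
If $\lambda$ is large enough in terms of $M$ and $|J|$, this forces $p$ to blow up within length $|J|$. That contradicts $v>0$, and proves (∗).

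**Under Theorem 3.** Take $\eta=b$ in (∗), so that $\phi_\eta=0$ and $\psi_\eta=q$. It follows that $\Psi(-\infty)=+\infty$. By (8), the last integrand in (12) is positive on $Z$ for large $N$. So $U(P)>0$.

**Under Theorem 1.** Let $M>0$ be an upper bound for $\Phi$ and $\Psi$ on $[\min(x,\min J),\infty)$. Enlarge $N$ so that (∗) applies to intervals in $(-\infty,-N]$.

If $\psi_\eta>M$ on a subset of $(-\infty,-N]$ of positive measure, then (6) and (12) give $U(P)>0$. Otherwise, by (∗), the set $G=\{\phi_\eta>M\}$ meets every interval of length $|J|$ in $(-\infty,-N]$ in positive measure.

Let $P_1=(x_1,y_1)$ with $x_1>\max J$ and $y_1<-N$. The side $\Gamma_-$ of its cone crosses $Z$, and $\zeta$ runs over an interval of length $|J|$ during the crossing. By (5), $d(FH)$ has positive density there for almost every $\zeta\in G$. So (12), applied at $P_1$, gives $U(P_1)>0$.

All sufficiently low points of the side $\Gamma_+$ of the cone below $P$ are such points $P_1$. By (5), $d(FH)$ has positive density on that side for almost every $\zeta\in G$. So (12) gives $U(P)>0$. ∎

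## References

[C] H. Chébli, *Opérateurs de translation généralisée et semi-groupes de convolution*, Lecture Notes in Math. 404, Springer, 1974, 35–59.

[CMS] W. C. Connett, C. Markett, A. L. Schwartz, *Convolution and hypergroup structures associated with a class of Sturm–Liouville systems*, Trans. Amer. Math. Soc. 332 (1992), 365–390.

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.

[ET] J. Eckhardt, G. Teschl, *Sturm–Liouville operators with measure-valued coefficients*, J. Anal. Math. 120 (2013), 151–224.

[J] R. I. Jewett, *Spaces with an abstract convolution of measures*, Adv. Math. 18 (1975), 1–101.

[L] B. M. Levitan, *On a class of solutions of the Kolmogorov–Smoluchowski equation*, Vestnik Leningrad. Univ. 15 (1960), 81–115.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[Si] A. Sikora, *Riesz transform, Gaussian bounds and the method of wave equation*, Math. Z. 247 (2004), 643–662.

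[SGY1] R. Sousa, M. Guerra, S. Yakubovich, *Sturm–Liouville hypergroups without the compactness axiom*, arXiv:1901.11021.

[SGY2] R. Sousa, M. Guerra, S. Yakubovich, *The hyperbolic maximum principle approach to the construction of generalized convolutions*, arXiv:1901.10357.

[SGY3] R. Sousa, M. Guerra, S. Yakubovich, *Convolution-like Structures, Differential Operators and Diffusion Processes*, Lecture Notes in Math. 2315, Springer, 2022.

[Sz] R. Szwarc, *A necessary and sufficient condition for nonnegative product linearization of orthogonal polynomials*, Constr. Approx. 19 (2003), 565–573.

[W] H. F. Weinberger, *A maximum property of Cauchy's problem*, Ann. of Math. 64 (1956), 505–513.

[Z] H. Zeuner, *Moment functions and laws of large numbers on hypergroups*, Math. Z. 211 (1992), 369–407.
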